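\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{oss}{Remark}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}
\title{A sharp threshold for a diffuse interface tumor model\\ with a nutrient-dependent potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the three-dimensional tumor growth model of Hawkins-Daarud, van der Zee and Oden when the
potential $F$ depends on the nutrient $\psi$ as well as on the tumor fraction $\varphi$. The
Cahn-Hilliard equation is then coupled with a cross-diffusion equation, and the energy is supercritical.
For potentials which are uniformly convex and of quadratic growth in $\psi$, we determine how large the
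contrast $\sup F_{\psi\psi}/\inf F_{\psi\psi}$ can be before singularities appear. The threshold is
$\Lambda_*=2x_*^2=4.5118\ldots$, where $x_*$ is the inflection point of Dawson's integral.
Below $\Lambda_*$ all strong solutions are global, they are bounded at positive times in terms of the
initial energy alone, and there is a global attractor. Above $\Lambda_*$ this fails: there are smooth
potentials, with contrast arbitrarily close to $\Lambda_*$, for which a strong solution blows up in finite
time in every smooth bounded domain. The threshold does not depend on the domain, the double well,
the chemotaxis coefficient or the proliferation function.
\end{abstract}

\section{Introduction}

One reason for describing a tumor by a diffuse interface is that nodules can then merge, split or
vanish while the solution stays smooth. In the model of \cite{HZO} the unknowns are the tumor cell
fraction $\varphi$ and the nutrient-rich water fraction $\psi$. With constant mobilities and a general
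potential $F(\varphi,\psi)$, the equations read
\begin{align}
&\varphi_t=\Delta\mu+p(\varphi)(\nu-\mu),&&\mu=-\Delta\varphi+F_\varphi(\varphi,\psi),\label{eq1}\\
&\psi_t=\Delta\nu-p(\varphi)(\nu-\mu),&&\nu=F_\psi(\varphi,\psi),\label{eq2}
\end{align}
in a smooth bounded domain $\Omega\subset\R^3$, where $p\ge0$ is the proliferation function. We impose
\begin{equation}\label{bic}
\partial_n\varphi=\partial_n\mu=\partial_n\nu=0\ \text{ on }\partial\Omega,\qquad
\varphi(0)=\varphi_0,\quad\psi(0)=\psi_0 .
\end{equation}
The energy $\mathcal E(\varphi,\psi)=\int_\Omega\big(\frac12|\nabla\varphi|^2+F(\varphi,\psi)\big)$ satisfies
\begin{equation}\label{enid}
\frac{d}{dt}\mathcal E(\varphi,\psi)+\int_\Omega\big(|\nabla\mu|^2+|\nabla\nu|^2+p(\varphi)(\nu-\mu)^2\big)=0 .
\end{equation}

For the decoupled potential $F=W(\varphi)+\psi^2/2$, Frigeri, Grasselli and Rocca \cite{FGR} proved
well-posedness, regularization and the existence of a global attractor (see \cite{CGH} for a relaxed
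system and \cite{CRW} for convergence to equilibrium). They pointed out that the model calls for
potentials which couple $\varphi$ and $\psi$, and left this case for later work. The chemotaxis term
$-\chi\varphi\psi$ has since been included \cite{GY,Ya}. It leaves $F_{\psi\psi}$ constant.
Couplings of Keller-Segel type are studied in \cite{RSS,LRS}.

If the nutrient is more soluble in one tissue than in the other, its energy becomes
$b(\varphi)\psi^2/2$. Terms of this kind occur in phase-field models of alloys \cite{Pl} and in the
Cahn-Hilliard-Biot system, whose weak solutions are studied in \cite{AGH,Fr,RSBR}. They change the nature
of the problem. Indeed, $\Delta\varphi$ and $b'(\varphi)\psi^2$ balance at length scale $r$ when
$\psi\sim1/r$, and such a structure has energy of order $r$. So \eqref{enid} does not prevent
concentration.

We consider potentials
\begin{equation}\label{F}
F(\varphi,\psi)=W(\varphi)-\chi\varphi\psi+G(\varphi,\psi),\qquad 0<b_1\le G_{\psi\psi}\le b_2,
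\end{equation}
and find the contrast $b_2/b_1$ at which global regularity ends. Let
$D(x)=e^{-x^2}\int_0^xe^{\xi^2}d\xi$ be Dawson's integral, let $x_*=1.50197\ldots$ be the first
positive zero of $D''$, and set
\[
\Lambda_*:=2x_*^2=4.5118\ldots
\]
If $b_2/b_1<\Lambda_*$, every strong solution is global and is bounded for $t>0$ in terms of its initial
energy (Theorem~\ref{global}), and the global attractor exists (Theorem~\ref{attractor}). No smallness is
required of the data or of the derivatives of $G$ in $\varphi$. For any $\Lambda>\Lambda_*$, on the other
hand, there is a smooth monotone $b$ with $\sup b/\inf b<\Lambda$ such that, for
$G=b(\varphi)\psi^2/2$, a strong solution blows up in finite time (Theorem~\ref{blowup}). In this solution
a nodule shrinks to a point. It compresses the nutrient dissolved in it, and the pressure of the
nutrient keeps the interface from spreading.

Let us describe the proofs. Duality estimates for $\psi_t=\Delta(b\psi)$ with rough $b$, and their
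limitations, go back to Pierre and Schmitt \cite{PS}; see \cite{CDF} for $L^p$ estimates under a closeness
condition on $b_1$ and $b_2$. We test instead with a supersolution of a Bellman equation, a device also
found in \cite{AEJ}. Here this is Barenblatt's equation $Z_s=\max\{b_1\Delta Z,b_2\Delta Z\}$, whose
solutions decay with an anomalous exponent \cite{KPV,AT}. That exponent equals $1$ when
$b_2/b_1=\Lambda_*$. Below this value we obtain a subcritical Morrey bound on $\psi$, which we convert
into a gradient bound on $\varphi$. The main point of the converse is that the nonlinear system can
itself produce coefficients which are nearly extremal for the linear estimate. We construct a
self-similar profile for the system with $\mu=0$, and correct it by inner-outer gluing in the spirit of
\cite{DPW}. The correction is a singular perturbation, since $\varphi$ relaxes in time $r^4$ and $\psi$ in
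time $r^2$. We treat it with an operator-valued Wiener lemma \cite{BP}, a tool used for dispersive
estimates in \cite{BG}.

Some questions remain open. We do not decide the case $b_2/b_1=\Lambda_*$. The function $b$ in
Theorem~\ref{blowup} is constructed, and we claim neither blow-up for every $b$ of large contrast nor
stability of the singularity. For the logarithmic double well we find the same threshold for the
boundedness of the nutrient (Corollary~\ref{log} and Theorem~\ref{blowup}), but we do not prove
separation from the pure phases.

\paragraph{Plan of the paper.} Section~\ref{sec:notation} contains the notation and the local theory.
Section~\ref{sec:global} deals with contrasts below $\Lambda_*$, and Section~\ref{sec:blowup} with contrasts
above it.

\section{Notation and preliminaries}
\label{sec:notation}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$, $\|\cdot\|_P$ for the $L^P$ norm and $\|\cdot\|=\|\cdot\|_2$.
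The operator $A$ is $-\Delta$ with Neumann conditions, and $S:=p(\varphi)(\nu-\mu)$.
Throughout, $F$ is smooth and of the form \eqref{F}, $\chi\in\R$, and
\begin{description}
\item[(P)] $p$ is nonnegative, bounded and Lipschitz continuous.
\end{description}
This includes the usual choice $p(s)=p_0(1-s^2)_+$. Since $F_{\psi\psi}>0$, the boundary conditions are
equivalent to
\begin{equation}\label{bc}
\partial_n\varphi=\partial_n\Delta\varphi=\partial_n\psi=0 .
\end{equation}
For an interval $I$, let $\mathbb E_P(I)$ be the space of pairs $[\varphi,\psi]$ satisfying \eqref{bc} and
\[
\varphi\in W^{1,P}(I;L^P)\cap L^P(I;W^{4,P}),\qquad \psi\in W^{1,P}(I;L^P)\cap L^P(I;W^{2,P}).
\]
The trace space $\mathbb X$ of $\mathbb E_8$ consists of the pairs in $W^{7/2,8}\times W^{7/4,8}$ which satisfy
\eqref{bc}. It is embedded in $C^3(\overline\Omega)\times C^1(\overline\Omega)$.

\begin{defn}
A strong solution on $[0,T)$ is a pair which belongs to $\mathbb E_8(0,T')$ for all $T'<T$ and satisfies
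\eqref{eq1}--\eqref{eq2} almost everywhere.
\end{defn}

The principal part of the system is the triangular operator
$\left(\begin{smallmatrix}\Delta^2&-F_{\varphi\psi}\Delta\\0&-F_{\psi\psi}\Delta\end{smallmatrix}\right)$,
which has maximal $L^8$ regularity. Its coefficients and the remaining terms are locally Lipschitz on
$\mathbb X$. By quasilinear parabolic theory \cite[Section 5.1]{PrS}, each datum in $\mathbb X$ has a unique
maximal strong solution, and these solutions form a continuous local semiflow. A solution which belongs
to $\mathbb E_8(\delta,T)$ for some $\delta<T$ continues beyond $T$. Strong solutions satisfy \eqref{enid}.

\begin{lem}\label{reg}
Let $\varphi,\psi$ be bounded on $\Omega\times(0,T)$, with $\varphi\in L^2(0,T;D(A))$, and let
$\varphi_t=-A\mu+S$ and $\psi_t=-A\nu-S$ in $D(A)'$. Assume that $[\varphi,\psi]$ is a strong solution on
$[0,T)$, or that $G=b(\varphi)\psi^2/2$. Then $[\varphi,\psi]\in\mathbb E_P(\delta,T)$ for all $\delta>0$ and
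$P<\infty$, with a bound which depends on the solution only through $\sup(|\varphi|+|\psi|)$.
\end{lem}

\begin{proof}
We have $\varphi_t+A^2\varphi=-AF_\varphi-p(\varphi)A\varphi+O(1)$ with $F_\varphi$ bounded. Testing by
$\varphi$ bounds $A\varphi$ in $L^2(0,T;H)$. From now on we cut off in time at each step. By maximal
regularity, $AF_\varphi$ contributes to $\varphi$ a term which lies in $L^P(W^{2,P})$ for all $P$. A right-hand side
in $L^P(L^P)$ contributes a term whose second derivatives are integrable to the power $(1/P-2/7)^{-1}$ if
$P<7/2$, and bounded if $P>7/2$. After two steps $\varphi\in L^P(W^{2,P})$ and $S\in L^P(L^P)$ for all $P$.
The same decomposition then shows that $\varphi$ and $\nabla\varphi$ are H\"older continuous in $(x,t)$.

For a strong solution we write
\begin{equation}\label{div}
\psi_t=\operatorname{div}(F_{\psi\psi}\nabla\psi+F_{\varphi\psi}\nabla\varphi)-S .
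\end{equation}
The De Giorgi, Schauder and $L^P$ estimates \cite{LSU} give in turn that $\psi$ is H\"older continuous,
that $\nabla\psi$ is H\"older continuous, and that $\psi_t,D^2\psi\in L^P(L^P)$.
If $G=b(\varphi)\psi^2/2$, a time cutoff of $\psi$ solves $\xi_t=\Delta(b(\varphi)\xi)+k$ with
$k\in L^P(L^P)$ and zero initial value. Since $b(\varphi)$, $\nabla b(\varphi)$ are continuous and
$\Delta b(\varphi)\in L^P(L^P)$, this linear Neumann problem has a solution with the regularity just stated.
It is unique in $L^2(H)$, because the dual problem $-\xi_t=b(\varphi)\Delta\xi+k'$ is solvable in
$H^1(H)\cap L^2(D(A))$. In both cases $\Delta F_\varphi\in L^P(L^P)$, and maximal regularity for $A^2$
concludes the proof.
\end{proof}

\begin{lem}\label{iter}
Let $f\ge0$ be bounded on $[t_1,t_2]$. Assume that $f(t)\le\frac12\sup_{[t-\delta,t]}f+K\delta^{-\ell}$
whenever $0<\delta\le\min\{\delta_0,t-t_1\}$. Then $f(t)\le C_\ell K\min\{\delta_0,t-t_1\}^{-\ell}$.
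\end{lem}

\begin{proof}
Iterate with $\delta_j=(1-q)q^j\min\{\delta_0,t-t_1\}$, where $q^\ell=3/4$.
\end{proof}

We shall need the theorem of Bochner and Phillips \cite{BP}. Let $\mathfrak B$ be a complex unital Banach
algebra and $K\in L^1(\R;\mathfrak B)$. If $I+\widehat K(\varpi)$ is invertible for all $\varpi\in\R$, then
$I+K*$ has an inverse of the form $I+K_1*$ with $K_1\in L^1(\R;\mathfrak B)$.

Finally, $D'=1-2xD$ and $D''=-2(xD)'$. The function $D$ is positive on $(0,\infty)$, concave near $0$
and tends to $0$ at infinity, so $x_*$ exists. From $(xD)'(x_*)=0$ we obtain $\Lambda_*>1$ and
\begin{equation}\label{dawson}
2x_*D(x_*)\,(1-1/\Lambda_*)=1 .
\end{equation}

\section{Global solutions and the attractor below the threshold}
\label{sec:global}

In this section we assume the following.
\begin{description}
\item[(G)] $G(s,0)=G_\psi(s,0)=0$ for all $s$, $G_{\varphi\psi\psi}$ is bounded, and $b_2/b_1<\Lambda_*$.
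\item[(W)] $W''\ge-\lambda$, $W(s)\ge c_1s^2-c_2$ and $|W'(s)|\le c_3(1+|s|^{\rho-1})$, where
$\lambda\ge0$, $c_1>\chi^2/(2b_1)$ and $\rho\in[2,6)$.
\end{description}
The range of $\rho$ is that of \cite{FGR}. The quartic double well is allowed for every $\chi$. Note that
$|G_\varphi|\le C\psi^2$, $|G_{\varphi\psi}|\le C|\psi|$, and $G_\psi=b\psi$ for a function
$b=b(\varphi,\psi)$ with values in $[b_1,b_2]$.

\begin{thm}\label{global}
Assume (G), (W) and (P). For every $[\varphi_0,\psi_0]\in\mathbb X$ the strong solution is global.
There is $\ell>0$ such that, if $\mathcal E(\varphi_0,\psi_0)\le M$, then
\begin{equation}\label{bound}
\|\varphi(t)\|_\infty+\|\psi(t)\|_\infty\le C(M)(1+t^{-\ell}),\qquad t>0 .
\end{equation}
For every $[\varphi_0,\psi_0]\in V\times H$ there is a solution which is strong for $t>0$, satisfies
\eqref{bound}, and attains the datum in $V'\times V'$.
\end{thm}

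The proof uses two lemmas. The first is the only place where the contrast matters.

\begin{lem}\label{barrier}
There are $\alpha\in(1,5/4)$ and $s_1,c,C>0$ such that for every $x_0\in\overline\Omega$ there is a $C^2$
function $Z(x,s)$ on $\overline\Omega\times(0,s_1]$ with $\partial_nZ=0$ and
\begin{gather*}
Z_s-b\Delta Z\ge-C\quad\text{for all }b\in[b_1,b_2],\\
0\le Z\le Cs^{-\alpha},\qquad \|Z(s)\|\le Cs^{3/4-\alpha},\qquad
Z\ge cs^{-\alpha}\ \text{ on }\Omega\cap B_{\sqrt s}(x_0).
\end{gather*}
\end{lem}

\begin{proof}
Rescaling $s$, we may assume $[b_1,b_2]\subset(1,\Lambda_*)$. Put
$\mathcal L_bf=-f-\frac12y\cdot\nabla f-b\Delta f$ on $\R^3$. If $f=g(r)/r$ with $r=|y|$, then
$r\mathcal L_bf=-bg''-\frac12(rg)'$. We take
\[
g(r)=D(r/2)\quad(r\le2x_*),\qquad g(r)=c_*e^{-r^2/(4\Lambda_*)}\quad(r\ge2x_*),
\]
with $c_*$ chosen to make $g$ continuous. The first piece solves $g''+\frac12(rg)'=0$ and has
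$g''/r<0$ on $[0,2x_*)$. The second solves $\Lambda_*g''+\frac12(rg)'=0$ and has $g''>0$ for
$r^2>2\Lambda_*=4x_*^2$. At $r=2x_*$ both have $g''=0$, hence $(rg)'=0$. Thus $f_*=g/r$ is positive and
$C^2$, and $r\mathcal L_bf_*$ equals $(1-b)g''$ on the first interval and $(\Lambda_*-b)g''$ on the second.
So $\mathcal L_bf_*\ge0$, with equality only on the sphere $r=2x_*$.

Let $f_1$ be smooth, equal to $-(r-2x_*)^2$ near this sphere and to $r^{-4}$ for large $r$. Then
$\mathcal L_bf_1>0$ near the sphere and $\mathcal L_bf_1\ge r^{-4}/2$ for large $r$. For small
$\varepsilon>0$, the function $f=f_*+\varepsilon f_1$ therefore satisfies, for all $b\in[b_1,b_2]$,
\[
\min\{f,\mathcal L_bf\}\ge c(1+r)^{-4},\qquad f+|\nabla f|+|D^2f|\le C(1+r)^{-4}.
\]
Let $Z_0(X,s)=s^{-\alpha}f(X/\sqrt s)$ with $\alpha>1$ close to $1$. Then
\[
\partial_sZ_0-b\Delta Z_0=s^{-\alpha-1}\big(\mathcal L_bf-(\alpha-1)f\big)\ge cs^{-\alpha-1}(1+r)^{-4}.
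\]
For small $s$, $Z_0$ remains a supersolution if $\Delta$ is replaced by an operator with bounded
first-order coefficients and second-order coefficients sufficiently close to $\delta_{ij}$.

Fix a small $d>0$. If $\operatorname{dist}(x_0,\partial\Omega)>d$, multiply $Z_0(x-x_0,s)$ by a cutoff
supported in $B_d(x_0)$. Otherwise use boundary normal coordinates $X$, centered and orthonormal at the
boundary point nearest to $x_0$. Let $X_0$ represent $x_0$ and let $X_0^*$ be its reflection in
$\{X_3=0\}$. Multiply $Z_0(X-X_0,s)+Z_0(X-X_0^*,s)$ by a radial cutoff which equals $1$ on $B_{2d}$ and is
supported in $B_{3d}$. The product is even in $X_3$, so its normal derivative vanishes. In both cases the
terms containing derivatives of the cutoff are bounded, since $\alpha<3/2$.
\end{proof}

With this $\alpha$ we define the Morrey norm
\[
[f]:=\sup_{x_0\in\overline\Omega,\ r>0}r^{-2\alpha}\int_{\Omega\cap B_r(x_0)}|f| .
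\]

\begin{lem}\label{grad}
Let $\varphi\in C^2(\overline\Omega)\cap D(A)$ and $A\varphi+W'(\varphi)=\mu-g$. Then
\[
\|A\varphi\|\le\|\mu\|+\|g\|+C,\qquad \|\nabla\varphi\|_\infty\le C\big(1+\|\mu\|_6^{3/4}+[g]\big),
\]
where $C$ depends only on $\Omega$, $\alpha$, $\lambda$ and a bound for $\|\varphi\|_V$.
\end{lem}

\begin{proof}
For the first inequality, test by $A\varphi$. For the second, let $\beta(s)=W'(s)+\lambda s$ and
$K=K_0+\|\mu\|_6$, with $K_0$ large. Write $\varphi=\varphi_1+\varphi_2$, where
\[
(K+A)\varphi_1=-\beta(\varphi),\qquad (K+A)\varphi_2=\mu-g+(K+\lambda)\varphi .
\]
The gradient of the kernel of $(K+A)^{-1}$ is bounded by $C|x-x'|^{-2}e^{-c\sqrt K|x-x'|}$. Its
$L^{6/5}$ norm is at most $CK^{-1/4}$. Its integral against $|g|$ is at most $C[g]$, as one sees by summing
over dyadic annuli and using $\alpha>1$. Hence $\|\nabla\varphi_2\|_\infty\le C(K^{3/4}+[g])$.

To $\varphi_1\in C^3(\overline\Omega)$ we apply Bernstein's method. The Neumann condition gives
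$\partial_n|\nabla\varphi_1|^2\le C_\Omega|\nabla\varphi_1|^2$. Fix a smooth $\varrho$ with
$\partial_n\varrho<-C_\Omega$. A positive maximum of $e^\varrho|\nabla\varphi_1|^2$ is then attained at an
interior point, where
\[
0\ge2\nabla\varphi_1\cdot\nabla\Delta\varphi_1-C|\nabla\varphi_1|^2
=(2K-C)|\nabla\varphi_1|^2+2\beta'(\varphi)\nabla\varphi_1\cdot\nabla(\varphi_1+\varphi_2).
\]
Since $\beta'\ge0$ and $2K>C$, we get $|\nabla\varphi_1|\le|\nabla\varphi_2|$ at this point. Thus
$\|\nabla\varphi_1\|_\infty\le C\|\nabla\varphi_2\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Consider a maximal strong solution. Constants may depend on $M$, but not otherwise on the solution.
By (W) we have $F\ge c(\varphi^2+\psi^2)-c_2$. So \eqref{enid} bounds $\|\varphi\|_V$ and $\|\psi\|$, and
hence also $\|\nu\|$ and $\int_\Omega\mu=\int_\Omega F_\varphi$. On every time interval $I$ of length at most
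$1$ we obtain
\begin{equation}\label{basic}
\|\varphi\|_{L^\infty(I;V)}+\|\psi\|_{L^\infty(I;H)}+\|\mu\|_{L^2(I;V)}+\|\nu\|_{L^2(I;V)}+\|S\|_{L^2(I;L^6)}\le C .
\end{equation}
We shall apply Lemma~\ref{grad} with $g=G_\varphi-\chi\psi$, so that $|g|\le C(|\psi|+\psi^2)$.

\smallskip
{\itshape Step I (the Morrey bound).} Let $m=G_\psi=b\psi=\nu+\chi\varphi$, which is bounded in
$L^2(I;V)$. We use Hedberg's argument \cite{He}. If $\mathcal M$ is the maximal function of
$|\nabla m|1_\Omega$, then
\[
|m(x)|\le Cr\mathcal M(x)+Cr^{-3}\int_{\Omega\cap B_r(x)}|m|,\qquad 0<r\le r_1(\Omega).
\]
The last term is at most $C[\psi]/r$, and at most $C$ if $r=r_1$. The choice
$r=\min\{r_1,([\psi]/\mathcal M(x))^{1/2}\}$ gives $m^2\le C[\psi]\mathcal M+C$. Therefore
$\|g\|\le C(1+[\psi]\|\nabla m\|)$. By Lemma~\ref{grad} and \eqref{basic}, the function
$k=\chi A\varphi-S$ satisfies
\begin{equation}\label{k}
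\|k\|_{L^2(I;H)}\le C\big(1+\sup\nolimits_I[\psi]\big).
\end{equation}

Now $\psi_t=\Delta m+k$, and $m$ has the sign of $\psi$. Kato's inequality gives
$|\psi|_t\le\Delta(b|\psi|)+|k|$ against nonnegative test functions with zero normal derivative. Let
$r^2\le\delta\le\min\{t,s_1/2\}$ and test by $Z(x,t-t'+r^2)$ for $t'\in[t-\delta,t]$. By
Lemma~\ref{barrier},
\[
r^{-2\alpha}\int_{\Omega\cap B_r(x_0)}|\psi(t)|\le C\delta^{-\alpha}
+C\int_{t-\delta}^t(t-t')^{3/4-\alpha}\|k(t')\|\,dt' .
\]
For $r^2>\delta$ this inequality follows from \eqref{basic}. Using \eqref{k}, we arrive at
\[
[\psi(t)]\le C\delta^{-\alpha}+C\delta^{5/4-\alpha}\sup_{[t-\delta,t]}[\psi].
\]
Since $\alpha<5/4$, Lemma~\ref{iter} yields $[\psi(t)]\le C(1+t^{-\alpha})$.

\smallskip
{\itshape Step II (the bound on $\psi$).} Fix $t_2>0$ and set $t_1=t_2-\frac12\min\{1,t_2\}$. On
$[t_1,t_2]$ we have $1+[\psi]\le N:=C(1+t_2^{-\alpha})$. Let $[t-\delta,t]\subset[t_1,t_2]$ with $\delta$
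small, and let $X$ be the supremum of $\|\psi\|_\infty$ on $[t-\delta,t]$. On this interval
\[
Y:=\|\nabla\varphi\|_\infty\le C\|\mu\|_6^{3/4}+CN(1+X).
\]
Choose $r=\min\{\sqrt\delta,\,N^{-1}(1+X)^{-1}\}$. In \eqref{div} we have
$|F_{\varphi\psi}\nabla\varphi|\le CY(1+|\psi|)$, and
\[
r^{1/4}\|Y\|_{L^{8/3}(t-r^2,t)}+r^{1/2}\|S\|_{L^2(t-r^2,t;L^6)}\le C .
\]
These are the norms of $Y$ and $S$ after a cylinder of radius $r$ is rescaled to unit size. Both are
subcritical, so the local boundedness estimate of \cite{AS} applies. It holds up to the boundary, with the
same proof, because the conormal flux vanishes there. We get
\[
|\psi(x_0,t)|\le C+C\Big(r^{-5}\int_{t-r^2}^t\int_{\Omega\cap B_r(x_0)}\psi^2\Big)^{1/2}
\le C+C\big(XNr^{2\alpha-3}\big)^{1/2}.
\]
Here $r^{2\alpha-3}\le\delta^{-1/2}+N(1+X)^{3-2\alpha}$, so the highest power of $X$ is $2-\alpha<1$.
Young's inequality gives $\|\psi(t)\|_\infty\le\frac12X+CN^{\ell'}\delta^{-1/2}$ for some $\ell'$.
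Lemma~\ref{iter} proves \eqref{bound} for $\psi$.

\smallskip
{\itshape Step III (the bound on $\varphi$ and conclusion).} For $\theta\le1$ we have
\[
\|Ae^{-\theta A^2}\|_{L^P\to L^\infty}\le C\theta^{-1/2-3/(4P)},\qquad
\|e^{-\theta A^2}\|_{L^6\to L^\infty}\le C\theta^{-1/8}.
\]
Since $\rho<6$, we can fix $P>3/2$ with $\kappa:=(\rho-1-6/P)_+<1$. By \eqref{basic},
$\|W'(\varphi)\|_P\le C(1+\|\varphi\|_\infty^\kappa)$. Duhamel's formula for \eqref{eq1} gives
\[
\|\varphi(t)\|_\infty\le C\delta^{-1/8}+C\sup_{[t-\delta,t]}\big(\|\varphi\|_\infty^\kappa+\|\psi\|_\infty^2\big).
\]
Young's inequality and Lemma~\ref{iter} on $[t_1,t_2]$ complete the proof of \eqref{bound}. By
Lemma~\ref{reg} the solution is global.

A datum in $V\times H$ is a limit in this space of data in $\mathbb X$, whose energies are bounded. The
corresponding solutions are bounded in $\mathbb E_8(\delta,T)$ for all $0<\delta<T$, by \eqref{bound} and
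Lemma~\ref{reg}. They are bounded in $H^1(0,T;V'\times V')$ by \eqref{basic}. A subsequence converges to a
solution with the required properties.
\end{proof}

As in \cite{FGR}, we take a sublevel set of the energy as phase space.

\begin{thm}\label{attractor}
Assume (G), (W) and (P). On every nonempty set $\mathbb X_M=\{U\in\mathbb X:\mathcal E(U)\le M\}$ the strong
solutions define a continuous semiflow, which has a global attractor.
\end{thm}

\begin{proof}
The set $\mathbb X_M$ is closed and positively invariant. By \eqref{bound} and Lemma~\ref{reg}, all
trajectories lie for $t\ge2$ in one bounded subset of the trace space of $\mathbb E_{16}$. This space is
compactly embedded in $\mathbb X$. So the semiflow has a compact absorbing set, whose $\omega$-limit set
is the attractor.
\end{proof}

Steps I and II do not use the growth of $W$. They therefore apply to the logarithmic potential
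\begin{equation}\label{FH}
W(s)=\tfrac\theta2\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)-\tfrac{\theta_0}2s^2,\qquad\theta,\theta_0>0 .
\end{equation}

\begin{cor}\label{log}
Assume (G), (P), $\inf p>0$ and \eqref{FH}. Let $[\varphi_0,\psi_0]\in V\times H$ with $|\varphi_0|\le1$.
Then there is a global weak solution, with $\mu,\nu\in L^2(0,T;V)$ and
$A\varphi,W'(\varphi)\in L^2(\delta,T;H)$ for $0<\delta<T$, such that $\|\psi(t)\|_\infty\le C(1+t^{-\ell})$.
\end{cor}

\begin{proof}
By truncating $W''$ smoothly we obtain, for large $k$, potentials $W_k\le W$ which equal $W$ for
$|s|\le1-1/k$ and satisfy (W) with $\lambda,c_1,c_2$ independent of $k$. Take the corresponding strong
solutions, with approximating data of bounded energy. Since $\inf p>0$, \eqref{enid} controls $\nu-\mu$ in
$L^2(I;H)$. So \eqref{basic}, and with it Steps I and II, hold uniformly in $k$. On $(\delta,T)$ the
functions $A\varphi_k$, $W_k'(\varphi_k)$ and $\nabla\psi_k$ are then bounded in $L^2(H)$. The time
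derivatives are bounded in $L^2(0,T;V')$. We pass to the limit by the Aubin-Lions lemma, and identify the
limit of $W_k'(\varphi_k)+\theta_0\varphi_k$ by monotonicity.
\end{proof}

\section{Finite-time blow-up above the threshold}
\label{sec:blowup}

\begin{thm}\label{blowup}
Let $\Lambda>\Lambda_*$ and let $J$ be an open interval. There is a positive nonincreasing
$b\in C^\infty(\R)$, with $b'\in C_c^\infty(J)$ and $\sup b/\inf b<\Lambda$, which has the following
property. Let
\[
F(\varphi,\psi)=W(\varphi)-\chi\varphi\psi+\tfrac12b(\varphi)\psi^2,
\]
with any $W\in C^\infty(J)$ and $\chi\in\R$, and let $p$ satisfy (P). For every smooth bounded domain
$\Omega$ and every $x_0\in\Omega$ there are $T<\infty$ and a strong solution on $[0,T)$, with $\varphi$ taking
values in a compact subset of $J$, such that
\[
\varphi(x_0+\sqrt{T-t}\,y,t)\to\Phi(y),\qquad \sqrt{T-t}\,\psi(x_0+\sqrt{T-t}\,y,t)\to\Psi(y)
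\]
locally uniformly as $t\uparrow T$. Here $\Phi$ and $\Psi$ are smooth and radial, $\Phi$ is strictly
decreasing in $|y|$, and $\Psi>0$. In particular, $\|\psi(t)\|_\infty$ and $\|\nabla\varphi(t)\|_\infty$ are at
least $c(T-t)^{-1/2}$ for $t$ near $T$.
\end{thm}

\begin{oss}
This $G$ satisfies all of (G) except the bound on the contrast. So $\Lambda_*$ cannot be replaced by a
larger number in Theorem~\ref{global}. The choice $J=(-1,1)$ covers \eqref{FH}. If $p$ is smooth, further
bootstrapping shows that the solution is $C^\infty$ before time $T$.
\end{oss}

Since $\Lambda>\Lambda_*$ is arbitrary, it suffices to find $b$ with $\sup b=\Lambda$ and $\inf b$ as close to
$1$ as we wish. We need three lemmas: one on the profile, one on the fast relaxation of $\varphi$, and one
on the linearized system.

\begin{lem}\label{profile}
There are $b,\Phi,\Psi$ as above which satisfy, with $B=b(\Phi)$,
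\begin{equation}\label{prof}
\Delta(B\Psi)=\tfrac12(\Psi+y\cdot\nabla\Psi),\qquad \Delta\Phi=\tfrac12b'(\Phi)\Psi^2\qquad\text{in }\R^3,
\end{equation}
and have the following properties.
\begin{itemize}
\item[(i)] For some $\Phi_\infty$ and $d>0$, we have $b=\Lambda$ on $(-\infty,\Phi_\infty+2d]$ and
$[\Phi_\infty-d,\Phi(0)+d]\subset J$. For large $|y|$, $\Phi-\Phi_\infty$ and $\Psi$ are multiples of $1/|y|$.
\item[(ii)] With $q=\frac12b''(\Phi)\Psi^2$, the equation $-\Delta h_0+qh_0=0$ has a solution on $\R^3$ which
is bounded above and below by positive constants.
\end{itemize}
\end{lem}

\begin{proof}
{\itshape Step I (the nutrient).} We first prescribe $B$ as a smooth even function of $r=|y|$. With
$k=r\Psi$ and $m=Bk$, the first equation becomes $m''=rk'/2$. We solve it in the form
\begin{equation}\label{ode}
m'=j+\frac{rm}{2B},\qquad j'=-\frac m{2B},\qquad m(0)=0,\quad j(0)=1 .
\end{equation}
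Then $m$ is odd, so $\Psi$ is smooth. For $B\equiv1$ the solution is
$m=k_0(r):=\int_0^re^{\xi^2/4}d\xi=2e^{r^2/4}D(r/2)$. Let $\Theta$ be a smooth nondecreasing function,
equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We set
\[
B_1(r)=\int_0^r\xi^{-2}\Big(\int_0^\xi k_0^2\Big)d\xi,\qquad
B=(1-\Theta_\delta)(1+\delta B_1)+\Lambda\Theta_\delta,\qquad \Theta_\delta(r)=\Theta\Big(\frac{r-r_0}\delta\Big).
\]
For $r_0\le2x_*$ and small $\delta$, $B$ is nondecreasing, and $B'>0$ on $(0,r_0]$. The coefficients of
\eqref{ode} stay bounded as $\delta\to0$, so $m$ and $j$ change by $O(\delta)$ across the layer
$[r_0,r_0+\delta]$. Hence, with $x=r_0/2$,
\[
m'(r_0+\delta)\to k_0'(r_0)-\frac{r_0}2\Big(1-\frac1\Lambda\Big)k_0(r_0)
=e^{x^2}\Big(1-2xD(x)\Big(1-\frac1\Lambda\Big)\Big).
\]
This limit is positive at some small $r_0=r_->0$. It is negative at $r_0=2x_*$, by \eqref{dawson} and
$\Lambda>\Lambda_*$. So for each small $\delta$ we can choose $r_0\in(r_-,2x_*)$ with $m'(r_0+\delta)=0$.
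Beyond the layer $m''=rm'/(2\Lambda)$, so $m$ is constant there. For small $\delta$ we have $\Psi>0$ everywhere.

\smallskip
{\itshape Step II (the phase).} Define
\[
Q(r)=\Big(\int_0^r\xi^2B'k^2\,d\xi\Big)^{1/2},\qquad \Phi(r)=\int_r^\infty\xi^{-2}Q\,d\xi,\qquad b=B\circ\Phi^{-1}.
\]
The function $Q/r^3$ is smooth, even and positive. So $\Phi$ and $B$ are smooth functions of $r^2$, and
$d\Phi/d(r^2)<0$. Thus $b$ is smooth and nonincreasing on $(0,\Phi(0)]$. It equals $\Lambda$ near $0$, and
$b(\Phi(0))=1$. We extend it by $\Lambda$ to the left. To the right we extend it so that it decreases
smoothly to a constant close to $1$. From $b'(\Phi)=-r^2B'/Q$ we get $Q'=-\frac12b'(\Phi)k^2$. As
$\Delta\Phi=-Q'/r^2$, this is the second equation in \eqref{prof}. Differentiating it once more gives
\begin{equation}\label{q}
q=\frac{k^2}Q\Big(\frac{Q'}{k^2}\Big)'=\frac{Q''}Q-\frac{2Q'k'}{Qk}.
\end{equation}

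\smallskip
{\itshape Step III (positivity).} Let $u''=qu$, $u(0)=0$, $u'(0)=1$. On $[0,r_0]$, as $\delta\to0$,
\[
\frac kr\to\frac{k_0}r,\qquad \frac{Q}{\sqrt\delta\,r^3}\to\frac1{\sqrt2\,r^3}\int_0^rk_0^2,
\]
together with all derivatives. By \eqref{q}, $q\to0$ uniformly there; this is the reason for our choice of
$B_1$. So $u\to r$ in $C^1[0,r_0]$.

Let $\varrho$ be the multiple of $u/Q$ with $\varrho(r_0)=1$. Then $\varrho'(r_0)=O(1)$, and \eqref{q} gives
$(Q^2\varrho')'=-(Q^2)'\varrho k'/k$. In the layer, $m$ is bounded below and $m'$ is bounded. Therefore
\begin{equation}\label{rho}
Q^2\varrho'(r)=Q^2\varrho'(r_0)+\int_{r_0}^r(Q^2)'\Big(\frac{B'}B+O(1)\Big)\varrho .
\end{equation}
Since $Q$ is nondecreasing and $0\le B'\le C/\delta$, we get
$|\varrho'(r)|\le C+C\delta^{-1}\sup_{[r_0,r]}|\varrho|$. So $|\varrho|\le C$ in the layer, by Gronwall's
lemma. Next, \eqref{rho} gives $\varrho'\ge-C$ as long as $\varrho\ge0$. Hence $\varrho\ge1/2$ in the layer
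if $\delta$ is small. Finally, $Q\le C$ and $(Q^2)'\ge cB'$ there, so that
\[
Q^2\varrho'(r_0+\delta)\ge c\int_{r_0}^{r_0+\delta}(B')^2-C\ge\frac c\delta-C>0 .
\]
Beyond the layer $Q$ is constant and $q=0$, so $u$ is affine with positive slope. Thus $h_0=u/r$
satisfies (ii) for small $\delta$, which we now fix.

The substitution
$(\Phi,\Psi,b)\mapsto(\Phi_\infty+\varepsilon\Phi,\varepsilon\Psi,b((\cdot-\Phi_\infty)/\varepsilon))$ preserves
\eqref{prof} and $q$. With $\Phi_\infty\in J$ and $\varepsilon$ small it gives (i) and $b'\in C_c^\infty(J)$.
\end{proof}

We place the singularity at $x=0$, $t=0$, and use the variables
\[
\tau=-t,\qquad y=x/\sqrt\tau,\qquad s=-\log\tau .
\]
The solution will be defined for $0<\tau\le\tau_0=e^{-s_0}$. All constants below are independent of
$\tau_0$, and $o(1)$ refers to $\tau_0\to0$. Fix $R_0$ such that $\Phi\le\Phi_\infty+d$ for $|y|\ge R_0$.
Then $B-\Lambda$, $q$ and
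\[
a:=b'(\Phi)\Psi,\qquad \gamma_0:=\tfrac12b'(\Phi)\Psi^2
\]
are supported in $B_{R_0}$. The numbers $R>R_0$ and $\eta\in(0,1/16)$ will be fixed independently of
$\tau_0$. For measurable functions on $\overline B_R\times\R$ we put
\[
\|v\|_*=\sup_{s\in\R}e^{\eta s}\|v(s)\|_{C^{1/4}(\overline B_R)} .
\]

Let $\Gamma_\theta(x)=\theta^{-5/4}\Gamma_1(\theta^{-1/4}x)$ be the kernel of $-\Delta e^{-\theta\Delta^2}$
on $\R^3$; $\Gamma_1$ is a Schwartz function. Given a bounded $\gamma(y,s)$ supported in $|y|\le R_0$, we define
$g(x,t)=\tau^{-1}\gamma(y,s)$ and
\[
u_\gamma(t)=-\int_{-e\tau_0}^t\Gamma_{t-t'}*g(t')\,dt',\qquad
\mathcal G\gamma(y,s)=u_\gamma(0,0)-u_\gamma(\sqrt\tau y,t)\quad(s\ge s_0).
\]
Thus $(\partial_t+\Delta^2)u_\gamma=\Delta g$. We compare $\mathcal G$ with a convolution in a fast time
variable. Let $\sigma(s)=e^s$ for $s\ge s_0-1$, continued affinely as a $C^1$ function on $\R$. Define
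$s_\theta$ by $\sigma(s_\theta)=\sigma(s)-\theta$, so that $|s_\theta-s|\le e\tau_0|\theta|$. We set
\[
K(\theta)v=\Gamma_\theta*(1_{B_R}v),\qquad
\mathcal Kv(s)=\int_0^\infty e^{\eta(s_\theta-s)}K(\theta)v(s_\theta)\,d\theta .
\]
Acting on $e^{\eta s}v$, the operator $\mathcal K$ is convolution with $K$ in the variable $\sigma$. We have
$\int_0^\infty K=(-\Delta)^{-1}$ and
\begin{equation}\label{K}
\|K(\theta)\|_{C(\overline B_R)\to C^1(\overline B_R)}\le C\min\{\theta^{-3/4},\theta^{-5/4}\}.
\end{equation}

\begin{lem}\label{fast}
Let $\gamma$ be supported in $|y|\le R_0$, and let $0<\tau\le\tau_0$.
\begin{itemize}
\item[(a)] $\|1_{s\ge s_0}(\mathcal G-\mathcal K)\gamma\|_*\le o(1)\|\gamma\|_*$.
\item[(b)] $\|\mathcal G\gamma_0(s)-(\Phi_\infty-\Phi)\|_{C^1(\overline B_R)}\le C\tau^{1/4}$.
\item[(c)] If $\sup_{s\ge s_0-1}\|\gamma(s)\|_{C^{1/4}}\le1$, then, with $C$ independent of $R$,
\begin{gather*}
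|u_\gamma(x,t)|\le C\big((1+|y|)^{-1}+\tau_0^{1/4}\big),\qquad |u_\gamma(0,0)|\le C\tau_0^{1/4},\\
\|\nabla u_\gamma(t)\|+\tau^{1/4}\|\Delta u_\gamma(t)\|\le C .
\end{gather*}
Outside any fixed neighborhood of $x=0$, all space derivatives of $u_\gamma$ are bounded.
\end{itemize}
\end{lem}

\begin{proof}
Write $\tau'=-t'$ and $N=\sup_{s\ge s_0-1}\|\gamma(s)\|_\infty$, so that $\|g(t')\|_1\le CN\sqrt{\tau'}$.
The times $\tau'<2\tau$ contribute $O(N\tau^{1/4})$ to $u_\gamma(0,0)$. By the mean value theorem, the times
$\tau'>2\tau$ contribute to $\mathcal G\gamma$, in the norm of $C^1(\overline B_R)$, at most
\[
CN\int_{2\tau}^{e\tau_0}(\tau')^{-3/4}\Big(\frac\tau{\tau'}+\frac{\sqrt\tau}{(\tau')^{1/4}}\Big)d\tau'\le CN\tau^{1/4}.
\]
There remains the part $\tau<\tau'<2\tau$ of $-u_\gamma(\sqrt\tau y,t)$. We substitute
$\theta=1/\tau-1/\tau'$ and $\kappa=\tau'/\tau=(1-\tau\theta)^{-1}\in[1,2]$. This part becomes
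\begin{equation}\label{main}
\int_0^{1/(2\tau)}\kappa^{5/2}\int\Gamma_{\kappa\theta}(y-\sqrt\kappa\,y')\,\gamma(y',s_\theta)\,dy'd\theta,
\qquad s_\theta=s-\log\kappa .
\end{equation}
The inner integral operator obeys \eqref{K} uniformly in $\kappa$. For fixed $\theta$ it tends to $K(\theta)$
in norm as $\tau\to0$. Dominated convergence, together with $N\le C\|\gamma\|_*$ and $\eta<1/4$, proves (a).

For the smooth function $\gamma_0$, the integrand in \eqref{main} differs from $K(\theta)\gamma_0$ by at
most $C(\kappa-1)\min\{1,\theta^{-5/4}\}$ in $C^1(\overline B_R)$. Since $\kappa-1\le2\tau\theta$, the integral of
this error is $O(\tau^{1/4})$. So is $\int_{1/(2\tau)}^\infty K(\theta)\gamma_0\,d\theta$. As
$(-\Delta)^{-1}\gamma_0=\Phi_\infty-\Phi$, we get (b).

In (c), the expression \eqref{main} is bounded. For $|y|\ge4R_0$ it is at most
\[
C\int_0^\infty\theta^{-5/4}(1+|y|\theta^{-1/4})^{-6}d\theta=C'/|y| .
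\]
The times $\tau'>2\tau$, and $u_\gamma(0,0)$, are estimated by $C\int_0^{e\tau_0}(\tau')^{-3/4}d\tau'$.
For the $L^2$ bounds we use $\|g(t')\|\le C\tau^{-1/4}$ and $\|g(t')\|_{\dot H^{1/8}}\le C\tau^{-5/16}$ when
$t-t'\le\tau^2$, and the $L^1$ bound otherwise:
\begin{align*}
\|\Delta u_\gamma(t)\|&\le C\tau^{-5/16}\int_0^{\tau^2}\theta^{-31/32}d\theta
+C\int_{\tau^2}^1\theta^{-11/8}\sqrt{\tau+\theta}\,d\theta\le C\tau^{-1/4},\\
\|\nabla u_\gamma(t)\|&\le C\tau^{-1/4}\int_0^{\tau^2}\theta^{-3/4}d\theta
+C\int_{\tau^2}^1\theta^{-9/8}\sqrt{\tau+\theta}\,d\theta\le C .
\end{align*}
The last assertion follows from the rapid decay of $\Gamma_1$.
\end{proof}

Let $\mathcal W$ be the Banach space of those $w\in C(\R;C_0(\R^3))$ for which $e^{\eta s}w$ is bounded in
$C^{1/4}(\R^3)$ and uniformly $\frac19$-H\"older continuous in $s$ on $\overline B_R$, and which solve
$w_s+\frac12(w+y\cdot\nabla w)=\Lambda\Delta w$ in $\{|y|>R_0\}$.

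\begin{lem}\label{linear}
There is $\eta\in(0,1/16)$ such that the following holds for small $\tau_0$. If
$\|f\|_*+\|h\|_*<\infty$ and $f$ is supported in $|y|\le R_0$, then the system
\begin{align}
w_s+\tfrac12(w+y\cdot\nabla w)&=\Delta(Bw+av+f)&&\text{in }\R^3\times\R,\label{L1}\\
v+\mathcal K(qv+aw)&=h&&\text{in }\overline B_R\times\R\label{L2}
\end{align}
has a solution, linear in $(f,h)$, with $\|v\|_*+\|w\|_{\mathcal W}\le C(\|f\|_*+\|h\|_*)$.
\end{lem}

\begin{proof}
{\itshape Step I (the fast equation).} Extend $K$ by zero to $\theta<0$. The operator $\widehat K(\varpi)$ is
compact on $C(\overline B_R)$, and is given by the multiplier $|\xi|^2/(i\varpi+|\xi|^4)$. Suppose that
$v+\widehat K(\varpi)qv=0$. If $\varpi\ne0$, multiply by $q\bar v$, integrate and take imaginary parts.
This gives $qv=0$, hence $v=0$. If $\varpi=0$, then $v$ extends to a solution of $-\Delta v+qv=0$ on $\R^3$
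which vanishes at infinity. Since $\operatorname{div}(h_0^2\nabla(v/h_0))=0$, the maximum principle gives
$v=0$. So $I+\widehat K(\varpi)q$ is invertible for all $\varpi\in\R$.

By the Bochner-Phillips theorem, $I+\mathcal Kq$ is invertible. The operator
$\mathcal R=(I+\mathcal Kq)^{-1}\mathcal K=\mathcal K-\mathcal Kq\mathcal R$ is a convolution of the same type as
$\mathcal K$. Its kernel $\mathsf R$ does not depend on $\tau_0$, and is integrable over $\R$ in the norm of
\eqref{K}. Moreover $\int\mathsf R=L^{-1}$, where $L=-\Delta+q$. Thus \eqref{L2} is equivalent to
\begin{equation}\label{v}
v=h-\mathcal R(qh)-L^{-1}(aw)-(\mathcal R-L^{-1})(aw).
\end{equation}
Because $|s_\theta-s|\le e\tau_0|\theta|$, we have
\begin{equation}\label{small}
\|(\mathcal R-L^{-1})(aw)\|_*\le C\|w\|_{\mathcal W}\int_\R\|\mathsf R(\theta)\|
\min\{1,(\tau_0|\theta|)^{1/9}\}\,d\theta=o(1)\|w\|_{\mathcal W}.
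\end{equation}

\smallskip
{\itshape Step II (the slow equation).} With $v=-L^{-1}(aw)$, equation \eqref{L1} reads
\begin{equation}\label{slow}
w_s=(\mathcal A_0-\tfrac12+\mathcal P)w+\Delta f,
\end{equation}
where
\[
\mathcal A_0=B\Delta+(2\nabla B-\tfrac12y)\cdot\nabla,\qquad \mathcal Pw=(\Delta B)w-\Delta\big(aL^{-1}(aw)\big).
\]
Since $\Delta L^{-1}=qL^{-1}-I$, the operator $\mathcal P$ is bounded on $C_0(\R^3)$. It depends only on the
restriction of $w$ to $B_{R_0}$. The operator $\mathcal A_0$ generates a contraction semigroup $T_0$ on
$C_0(\R^3)$. Indeed, in the variables $(x,t)$ and for $0\le s\le1$, the equation $w_s=\mathcal A_0w$ is
uniformly parabolic, has smooth bounded coefficients, and has no zero-order term. The Gaussian bounds for
its fundamental solution show that $\|T_0(\theta)\|_{C^0\to C^1}\le C\theta^{-1/2}$ and
\[
\|T_0(\theta)\Delta f\|_{C^j}\le C\theta^{-7/8-j/2}\|f\|_{C^{1/4}},\qquad j=0,1,\quad0<\theta\le1 .
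\]
It follows that
\[
w^0(s)=\int_0^\infty e^{-\theta/2}T_0(\theta)\Delta f(s-\theta)\,d\theta
\]
satisfies $e^{\eta s}\|w^0(s)\|_{C^{1/4}}\le C\|f\|_*$. To estimate $w^0(y)-w^0(y')$ here, split the
integral at $\theta=|y-y'|^2$.

Let $T$ be the semigroup generated by $\mathcal A_0-\frac12+\mathcal P$. For $\theta>0$ the operator
$\mathcal PT_0(\theta)$ is compact. By Duhamel's formula, so is $T(1)-e^{-1/2}T_0(1)$ (see
\cite[Theorem C.7]{EN}). Hence the spectrum of $T(1)$ outside the disk of radius $e^{-1/2}$ is discrete.
We choose $\eta\in(0,1/16)$ such that it does not meet the circle of radius $e^{-\eta}$. Then
$e^{\eta\theta}T(\theta)$ has an exponential dichotomy. Therefore
\[
w^1_s=(\mathcal A_0-\tfrac12+\mathcal P)w^1+\mathcal Pw^0
\]
has a unique mild solution on $\R$ with $e^{\eta s}\|w^1(s)\|_\infty\le C\|f\|_*$. The sum $w=w^0+w^1$
solves \eqref{slow}. The formula $w^1(s)=\int_0^\infty e^{-\theta/2}T_0(\theta)\mathcal Pw(s-\theta)\,d\theta$
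bounds $e^{\eta s}w^1$ in $C^1$.

Mollifying \eqref{slow} at scale $\varepsilon\le1$, we find for $|y|\le R$ and $|s-s'|\le1$ that
\[
e^{\eta s}|w(y,s)-w(y,s')|\le C(\varepsilon^{1/4}+\varepsilon^{-2}|s-s'|)\|f\|_* .
\]
The choice $\varepsilon=|s-s'|^{4/9}$ shows that $\mathcal T:f\mapsto w$ is bounded with values in $\mathcal W$.

\smallskip
{\itshape Step III.} By \eqref{v}, it remains to solve
\[
w=\mathcal T\big(f+ah-a\mathcal R(qh)-a(\mathcal R-L^{-1})(aw)\big).
\]
By \eqref{small}, a Neumann series does this for small $\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blowup}]
We may modify $W$ outside $[\Phi_\infty-d,\Phi(0)+d]$ so that $W\in C_c^\infty(\R)$. Fix
$\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$.

\smallskip
{\itshape Step I (the ansatz).} The unknowns are two inner corrections $v,w$, with the norms of
Lemma~\ref{linear}, and two outer corrections $\omega,\vartheta$ on $\Omega\times[-\tau_0,0)$. The function
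$\omega$ extends continuously to $t=0$. The norms of $\omega$ and $\vartheta$ are
\[
\sup_t\big(\|\omega(t)\|_{D(A)}+\tau^{-1/16}\|\omega(t)-\omega(0)\|_\infty\big),\qquad
\sup_t\big(\|\vartheta(t)\|_V+\tau^{1/4}\|\vartheta(t)\|_{H^{7/4}}\big).
\]
We work in the unit ball of the product space. For $|y|\le R$ and $s\ge s_0$ let
\[
z(y,s)=\sqrt\tau\,\vartheta(\sqrt\tau y,t),\qquad \tilde\omega(y,s)=\omega(\sqrt\tau y,t)-\omega(0,0),
\]
and let both vanish for $s<s_0$. Since $H^{7/4}\subset C^{1/4}$ and $H^2\subset C^{1/2}$,
\begin{equation}\label{z}
\|z\|_*+\|\tilde\omega\|_*\le C\tau_0^{1/16-\eta}.
\end{equation}
For $s\ge s_0-1$ put $\gamma=\frac12b'(\Phi+v)(\Psi+w+z)^2$. At these times $|v|\le(e\tau_0)^\eta<d$, so
$\gamma$ is supported in $|y|\le R_0$. With $\psi^{\rm in}=\tau^{-1/2}(\Psi+w)$ we define
\[
\varphi=\Phi_\infty+\zeta u_\gamma-u_\gamma(0,0)+\omega-\omega(0,0),\qquad \psi=\zeta\psi^{\rm in}+\vartheta,
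\]
and
\[
\mu=A\varphi+W'(\varphi)-\chi\psi+g,\qquad \nu=b(\varphi)\psi-\chi\varphi,\qquad S=p(\varphi)(\nu-\mu).
\]

The new values of $v,w$ are given by Lemma~\ref{linear}. Its data vanish for $s<s_0$, and for $s\ge s_0$
they are
\begin{align*}
f&=b(\Phi+v)(\Psi+w)-B(\Psi+w)-av+(b(\Phi+v)-\Lambda)z,\\
h&=\tilde\omega+(\Phi_\infty-\Phi-\mathcal G\gamma_0)-\mathcal G(\gamma-\gamma_0-qv-aw)-(\mathcal G-\mathcal K)(qv+aw).
\end{align*}
The new values of $\omega,\vartheta$ are the mild solutions, vanishing at $t=-\tau_0$, of
\begin{align}
\omega_t+A^2\omega&=-A\big(W'(\varphi)-\chi\psi\big)+S-[\Delta^2,\zeta]u_\gamma,\label{O1}\\
\vartheta_t+\Lambda A\vartheta&=\Lambda[\Delta,\zeta]\psi^{\rm in}+\chi A\varphi-S.\label{O2}
\end{align}

\smallskip
{\itshape Step II (contraction).} The functions $f$ and $\gamma-\gamma_0-qv-aw$ consist of terms containing
$z$ and of terms which are at least quadratic in $v,w$. They are used only for $s\ge s_0-1$, where $v$ and
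$w$ are $O(\tau_0^\eta)$ in the algebra $C^{1/4}$. By \eqref{z} and Lemma~\ref{fast}(a),(b), we get
$\|f\|_*+\|h\|_*=o(1)$. The Lipschitz constants of $f$ and $h$ on the unit ball are $o(1)$ for the same
reasons.

For all $t<0$, $\psi^{\rm in}$ solves the heat equation with diffusivity $\Lambda$ in
$\{|x|>R_0\sqrt\tau\}$. It is $O(\tau^{-1/2})$ on bounded time intervals. Let $x\in\Omega$ with
$|x|\ge2R_0\sqrt\tau$. The cylinder $B_{|x|/4}(x)\times(t-|x|^2/(4R_0^2),t)$ lies in that region, and the
mean of $|\psi^{\rm in}|$ over it is $O(1/|x|)$. Interior estimates give
$|\psi^{\rm in}|+|x||\nabla\psi^{\rm in}|\le C/|x|$ at $(x,t)$. In a dyadic decomposition of
$\zeta\psi^{\rm in}$, the piece at scale $r\ge\sqrt\tau$ therefore has $H^{1/8}$ norm $O(r^{3/8})$. For
the innermost piece this follows from the $C^{1/4}$ bound on $w$. Combining these facts with
Lemma~\ref{fast}(c), we obtain
\begin{gather*}
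\|\varphi\|_\infty+\|\varphi\|_V+\|W'(\varphi)\|_V+\|\psi\|_{H^{1/8}}
+\|[\Delta^2,\zeta]u_\gamma\|+\|[\Delta,\zeta]\psi^{\rm in}\|\le C,\\
\|A\varphi\|+\|g\|+\|S\|\le C\tau^{-1/4}.
\end{gather*}
In these norms all the quantities are Lipschitz functions of the unknowns, because $u_\gamma$ is linear
in $\gamma$, the interior estimates are linear in $w$, and $b$, $W''$, $p$ are Lipschitz.

By the spectral theorem, $Ae^{-\theta A^2}$ maps $H^{1/8}=D(A^{1/16})$ to $D(A)$ with norm
$O(\theta^{-31/32})$, and to $H^{7/4}$ with norm $O(\theta^{-29/32})$. Also $I-e^{-\tau A^2}$ maps $D(A)$ to
$H^{7/4}$ with norm $O(\tau^{1/16})$. With the analogous bounds for right-hand sides in $H$, we find that
the solutions of \eqref{O1}--\eqref{O2} satisfy
\begin{align*}
\|\omega(t)\|_{D(A)}&\le C\tau_0^{1/32},&
\|\omega(t)-\omega(0)\|_{H^{7/4}}&\le C\big(\tau_0^{1/32}\tau^{1/16}+\tau^{3/32}+\tau^{5/16}\big),\\
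\|\vartheta(t)\|_V&\le C\tau_0^{1/4},&\|\vartheta(t)\|_{H^{7/4}}&\le C\tau_0^{1/8}\tau^{-1/4}.
\end{align*}
So the outer part of the map has size and Lipschitz constant $O(\tau_0^{1/32})$. For each $R$ and all
sufficiently small $\tau_0$, the map is a contraction of the unit ball. We take its fixed point.

\smallskip
{\itshape Step III (the fixed point is a solution).} For $s\ge s_0$, equation \eqref{L2} reduces to
$\Phi+v=\Phi_\infty-\mathcal G\gamma+\tilde\omega$. This says that $\varphi=\Phi+v$ for $|y|\le R$. Since
$\|\gamma(s)\|_{C^{1/4}}\le\|\gamma_0\|_{C^{1/4}}+1$, Lemma~\ref{fast}(c) gives
$|\varphi-\Phi_\infty|\le C/R+o(1)$ for $|y|\ge R$, with $C$ independent of $R$. We fix first $R$ and then
$\tau_0$ so that this is at most $d$. Then $\varphi$ takes values in $[\Phi_\infty-d,\Phi(0)+d]$, and
$b(\varphi)=\Lambda$ for $|y|\ge R_0$. In particular $g=\frac12b'(\varphi)\psi^2$ in all of $\Omega$.

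Equation \eqref{O1} and the equation for $u_\gamma$ now give $\varphi_t=-A\mu+S$. By \eqref{prof},
\eqref{L1} and the definition of $f$,
\[
\psi^{\rm in}_t=\Lambda\Delta\psi^{\rm in}+\Delta\big((b(\varphi)-\Lambda)\psi\big).
\]
Together with \eqref{O2}, this gives $\psi_t=-A\nu-S$. By Lemma~\ref{reg}, $[\varphi,\psi]$ is a strong
solution on $[-\tau_0/2,0)$.

Finally, $\sqrt\tau\,\psi=\zeta(\Psi+w)+O(\tau^{1/4})$ tends to $\Psi$ locally uniformly in $y$. On any
fixed ball in $y$ we have $\varphi=\Phi_\infty-\mathcal G\gamma+\tilde\omega$ for small $\tau$. Since
$\gamma(s)\to\gamma_0$ uniformly, the proof of Lemma~\ref{fast}, applied on that ball, shows that this tends to
$\Phi$. A translation in space and time completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} H.~Abels, H.~Garcke, J.~Haselb\"ock, Existence of weak solutions to a Cahn-Hilliard-Biot
system, arXiv:2403.07515.

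\bibitem{AEJ} N.~Alibaud, J.~Endal, E.R.~Jakobsen, Optimal stability results and nonlinear duality for
$L^\infty$ entropy and $L^1$ viscosity solutions, arXiv:1812.02058.

\bibitem{AT} S.N.~Armstrong, M.~Trokhimtchouk, Long-time asymptotics for fully nonlinear homogeneous
parabolic equations, Calc. Var. Partial Differential Equations 38 (2010), 521--540.

\bibitem{AS} D.G.~Aronson, J.~Serrin, Local behavior of solutions of quasilinear parabolic equations,
Arch. Rational Mech. Anal. 25 (1967), 81--122.

\bibitem{BG} M.~Beceanu, M.~Goldberg, Schr\"odinger dispersive estimates for a scaling-critical class of
potentials, Comm. Math. Phys. 314 (2012), 471--481.

\bibitem{BP} S.~Bochner, R.S.~Phillips, Absolutely convergent Fourier expansions for non-commutative
normed rings, Ann. of Math. 43 (1942), 409--418.

\bibitem{CDF} J.A.~Ca\~nizo, L.~Desvillettes, K.~Fellner, Improved duality estimates and applications to
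reaction-diffusion equations, Comm. Partial Differential Equations 39 (2014), 1185--1204.

\bibitem{CRW} C.~Cavaterra, E.~Rocca, H.~Wu, Long-time dynamics and optimal control of a diffuse interface
model for tumor growth, Appl. Math. Optim. 83 (2021), 739--787.

\bibitem{CGH} P.~Colli, G.~Gilardi, D.~Hilhorst, On a Cahn-Hilliard type phase field system related to
tumor growth, Discrete Contin. Dyn. Syst. 35 (2015), 2423--2442.

\bibitem{DPW} J.~D\'avila, M.~del Pino, J.~Wei, Singularity formation for the two-dimensional harmonic map
flow into $S^2$, Invent. Math. 219 (2020), 345--466.

\bibitem{EN} K.-J.~Engel, R.~Nagel, One-Parameter Semigroups for Linear Evolution Equations, Springer, 2000.

\bibitem{FGR} S.~Frigeri, M.~Grasselli, E.~Rocca, On a diffuse interface model of tumour growth,
European J. Appl. Math. 26 (2015), 215--243.

\bibitem{Fr} M.~Fritz, On the well-posedness of the Cahn-Hilliard-Biot model and its applications to tumor
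growth, arXiv:2310.07050.

\bibitem{GY} H.~Garcke, S.~Yayla, Long-time dynamics for a Cahn-Hilliard tumor growth model with
chemotaxis, Z. Angew. Math. Phys. 71 (2020).

\bibitem{HZO} A.~Hawkins-Daarud, K.G.~van der Zee, J.T.~Oden, Numerical simulation of a thermodynamically
consistent four-species tumor growth model, Int. J. Numer. Methods Biomed. Eng. 28 (2012), 3--24.

\bibitem{He} L.I.~Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{KPV} S.~Kamin, L.A.~Peletier, J.L.~V\'azquez, On the Barenblatt equation of elasto-plastic
filtration, Indiana Univ. Math. J. 40 (1991), 1333--1362.

\bibitem{LSU} O.A.~Ladyzhenskaya, V.A.~Solonnikov, N.N.~Ural'tseva, Linear and Quasilinear Equations of
Parabolic Type, Amer. Math. Soc., 1968.

\bibitem{LRS} R.~Lasarzik, E.~Rocca, G.~Schimperna, Weak solutions and weak-strong uniqueness for a
Cahn-Hilliard type model with chemotaxis, arXiv:2604.18211.

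\bibitem{PS} M.~Pierre, D.~Schmitt, Blowup in reaction-diffusion systems with dissipation of mass,
SIAM J. Math. Anal. 28 (1997), 259--269.

\bibitem{Pl} M.~Plapp, Unified derivation of phase-field models for alloy solidification from a
grand-potential functional, Phys. Rev. E 84 (2011), 031601.

\bibitem{PrS} J.~Pr\"uss, G.~Simonett, Moving Interfaces and Quasilinear Parabolic Evolution Equations,
Birkh\"auser, 2016.

\bibitem{RSBR} C.~Riethm\"uller, E.~Storvik, J.W.~Both, F.A.~Radu, Well-posedness analysis of the
Cahn-Hilliard-Biot model, arXiv:2310.18231.

\bibitem{RSS} E.~Rocca, G.~Schimperna, A.~Signori, On a Cahn-Hilliard-Keller-Segel model with generalized
logistic source describing tumor growth, J. Differential Equations 343 (2023), 530--578.

\bibitem{Ya} S.~Yayla, Structure and stability of global attractors for a Cahn-Hilliard tumor growth model
with chemotaxis, Electron. J. Differential Equations 2025 (2025), No.~100, 1--19.

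\end{thebibliography}
\end{document}
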